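\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{Defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CH}{{\rm CH}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}

\title{Universally defined cycles and deformation to the normal cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Voisin's theorem that universally defined cycles on
smooth varieties, or on products of smooth varieties, are polynomials in the
Chern classes. The proof deforms a variety to its tangent spaces. It works in
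families and with integral coefficients, and it needs only the base change
axiom. A further use of the same deformation proves Voisin's conjecture on
universally defined cycles on powers.
\end{abstract}

\section{Introduction}

Every line bundle on the generic curve of genus $g\geq 3$ is a power of the
canonical bundle. This is the Franchetta conjecture, now a theorem (see
\cite{harer}, \cite{mestrano}). Voisin obtained in \cite{voisin} a statement of
the same kind in every dimension, by considering cycles that are given on all
smooth families at once. The purpose of this paper is to give a short proof of
her result.

Varieties are quasi-projective over $\mathbb{C}$ and, as in \cite{voisin}, need
not be connected. A {\it family} is a smooth morphism $\cX\to B$ between smooth
varieties, not necessarily proper. Chow groups have coefficients in $\Lambda$,
which is either $\mathbb{Z}$ or $\mathbb{Q}$; in \cite{voisin},
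$\Lambda=\mathbb{Q}$. The following notion comes from \cite{voisindiagonal},
\cite{voisin}.

\begin{Defi}\label{defi}
A universally defined cycle $\cZ$ on varieties of dimension $d$ assigns a class
$\cZ(\cX/B)\in\CH(\cX)$ to every family $\cX\to B$ of relative dimension $d$,
subject to two conditions.

(i) If a family $\cX'\to B'$ is obtained from $\cX\to B$ by a base change
$B'\to B$, then $\cZ(\cX'/B')$ is the pull-back of $\cZ(\cX/B)$.

(ii) If $\cX'$ is open in $\cX$, then $\cZ(\cX'/B)$ is the restriction of
$\cZ(\cX/B)$.
\end{Defi}

We write $\cZ(X)$ when the base is a point. The variable $c_i$ has degree $i$,
and $P(E)$ stands for $P(c_1(E),\ldots,c_d(E))$ when $E$ is a vector bundle of
rank $d$. The notation $P(E_1,\ldots,E_r)$ has the same meaning for a polynomial
in $r$ sets of variables. The basic examples of universally defined cycles are
the classes $P(T_{\cX/B})$.

\begin{theo}\label{main}
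For every universally defined cycle $\cZ$ on varieties of dimension $d$, there is
a polynomial $P\in\Lambda[c_1,\ldots,c_d]$ such that $\cZ(X)=P(T_X)$ in $\CH(X)$
for all smooth varieties $X$ of dimension $d$.

More precisely, if $\cZ^m$ is the codimension $m$ part of $\cZ$, there is a
homogeneous polynomial $P_m$ of degree $m$ such that
$\cZ^m(\cX/B)=P_m(T_{\cX/B})$ in $\CH^m(\cX)$ for all families of relative
dimension $d$, and one can take $P=P_0+\cdots+P_d$.
\end{theo}

For $\Lambda=\mathbb{Q}$, the first assertion is \cite[Theorem 1.4]{voisin}. The
assertion for families is left open in \cite[Remark 2.15]{voisin}.

Here is the argument for divisor classes on a curve $C$. The class $\cZ(C)$ is
the restriction to the diagonal of the class attached to the family
$C\times C\to C$. Magnifying the fibers around the diagonal deforms this family,
over $\bA^1$, into the line bundle $T_C\to C$, which is itself a family of smooth
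curves. So it is enough to know $\cZ$ on line bundles, and these are all governed
by the single family $\cO(1)\to\bP^1$. If the class attached to that family has
degree $a$ on the zero section, then $\cZ(C)=a\,c_1(T_C)$. In general, $\bP^1$ is
replaced by a Grassmannian and nothing else changes.

The proof in \cite{voisin}, which is the only earlier one we know, realizes $X$
as a component of a complete intersection of large degree in a Grassmannian. One
then has to recover information lost along a determinantal hypersurface, to
eliminate the classes coming from the parameter space of complete intersections,
and to show that the answer does not depend on the degree. The elimination
requires test varieties built from abelian varieties and complex cobordism (see
\cite[Propositions 2.1, 2.4 and 2.7]{voisin}). None of these steps occurs here.
Our test family is the universal quotient bundle over a Grassmannian, and its
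Chow ring is already generated by the relative Chern classes.

The same proof applies to products. A universally defined cycle on products of
varieties of dimensions $d_1,\ldots,d_r$ assigns to families $\cX_i\to B_i$ of
relative dimensions $d_i$ a class in $\CH(\cX_1\times\cdots\times\cX_r)$, with
(i) and (ii) required in each factor. For $\Lambda=\mathbb{Q}$, the next
statement is \cite[Theorem 1.7]{voisin}. Projections to factors are denoted by
$p_i$.

\begin{theo}\label{products}
For every universally defined cycle $\cZ$ on products of varieties of dimensions
$d_1,\ldots,d_r$, there is a unique polynomial $P$ over $\Lambda$ in $r$ sets of
variables, of degree $\leq d_i$ in the $i$-th set $c_{1,i},\ldots,c_{d_i,i}$,
such that
$$\cZ(X_1,\ldots,X_r)=P(p_1^*T_{X_1},\ldots,p_r^*T_{X_r})
\quad\text{in }\CH(X_1\times\cdots\times X_r)$$
for all smooth varieties $X_i$ of dimensions $d_i$.
\end{theo}

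Finally, a universally defined cycle on $k$-th powers of varieties of dimension
$d$ assigns to every family of relative dimension $d$ a class
$\cZ(\cX/B)\in\CH(\cX^{k/B})$ on the $k$-th fiber power, again subject to (i) and
(ii). A partition $I=\{I_1,\ldots,I_{l(I)}\}$ of $\{1,\ldots,k\}$ defines a
diagonal embedding $\Delta_I:\cX^{l(I)/B}\to\cX^{k/B}$, which puts the $a$-th
point in the positions $i\in I_a$. With one more idea, our method gives the
following result, which is \cite[Conjecture 1.8]{voisin}. Its uniqueness part was
proved in \cite[Theorem 3.4]{voisin}.

\begin{theo}\label{powers}
For every universally defined cycle $\cZ$ on $k$-th powers of varieties of
dimension $d$, there are unique polynomials $P_I$ over $\Lambda$, with $P_I$ in
$l(I)$ sets of variables and of degree $\leq d$ in each set, such that
$$\cZ(X)=\sum_I\Delta_{I*}P_I(p_1^*T_X,\ldots,p_{l(I)}^*T_X)
\quad\text{in }\CH(X^k)$$
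for all smooth varieties $X$ of dimension $d$.
\end{theo}

\begin{rema}
Axiom (ii) is never used below. The proofs of Theorems \ref{products} and
\ref{powers} also give the formulas for families, in each codimension, once the
bounds on the degrees are dropped.
\end{rema}

The tools are classical. For the deformation to the normal cone, see
\cite[Chapter 5]{fulton}. Applied to the diagonal, it is the algebraic form of
Connes' tangent groupoid \cite[II.5]{connes}, and our use of it imitates the
rescaling argument which retracts ${\rm Diff}(\mathbb{R}^d,0)$ onto
${\rm GL}_d(\mathbb{R})$. That a characteristic class of vector bundles with
values in Chow groups is a polynomial in the Chern classes is due to Totaro
\cite[Theorem 1.3, for ${\rm GL}_d$]{totaro}. We reprove this in a few lines by
the double fibration method of \cite[Section 1]{totaro}, \cite{EG}.

Section \ref{secproducts} contains the complete proofs of Theorems \ref{main} and
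\ref{products}. Section \ref{secpowers} is needed only for Theorem \ref{powers}.
No result of \cite{voisin} is used.

\section{Cycles on varieties and on their products}\label{secproducts}

\subsection{Proof of Theorem \ref{main}}\label{secmain}

We use three standard facts about Chow groups of smooth varieties.
\begin{itemize}
\item[(F1)] Pull-back to the total space of a vector bundle is an isomorphism
\cite[Theorem 3.3(a)]{fulton}. In particular, a class on $B\times\bA^1$ has the
same restriction to $B\times\{0\}$ and to $B\times\{1\}$.
\item[(F2)] A class which vanishes outside a closed subset is pushed forward from
that subset \cite[Proposition 1.8]{fulton}.
\item[(F3)] The Chow ring of a product of Grassmannians is generated by the Chern
classes of the universal quotient bundles \cite[Sections 14.6, 14.7]{fulton}.
\end{itemize}

We also recall the deformation to the normal cone. Let $Y$ be a smooth closed
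subvariety of a smooth variety $X$, with ideal $\cI$. Put $\cI^p=\cO_X$ for
$p\leq 0$, and
$$D(X,Y)={\rm Spec}_X\Big(\bigoplus_{p\in\mathbb{Z}}\cI^p\,t^{-p}\Big).$$
This scheme is affine of finite type over $X$, hence quasi-projective. Its
algebra is contained in $\cO_X[t,t^{-1}]$, so it is flat over
$\bA^1={\rm Spec}\,\mathbb{C}[t]$. Over $t\neq0$ it is
$X\times(\bA^1\setminus\{0\})$, and its fiber at $t=0$ is the normal bundle
$N_{Y/X}={\rm Spec}\bigoplus\cI^p/\cI^{p+1}$. A morphism of pairs
$f:(X,Y)\to(X',Y')$ induces, functorially, a morphism $D(X,Y)\to D(X',Y')$ over
$\bA^1$, which is $f$ for $t\neq0$ and the map of normal bundles given by $df$
for $t=0$. Note that $D(Y,Y)=Y\times\bA^1$.

Let now $\cZ$ be as in Theorem \ref{main} and fix $m\geq0$. For a family
$\pi:\cX\to B$ of relative dimension $d$ with a section $s$, set
$$z(\cX/B,s):=s^*\cZ^m(\cX/B)\in\CH^m(B).$$
By axiom (i), $z$ commutes with base change. A vector bundle $E\to B$ of rank
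$d$, with its zero section, is such a family, and we write $z(E):=z(E/B,0)$.

\begin{lemm}\label{deform}
One has $z(\cX/B,s)=z(s^*T_{\cX/B})$.
\end{lemm}

\begin{proof}
The normal bundle of $s(B)$ in $\cX$ is $s^*T_{\cX/B}$. The maps $\pi$ and $s$
induce a morphism
$$\mathcal{D}:=D(\cX,s(B))\longrightarrow D(B,B)=B\times\bA^1$$
and a section $\tilde s$ of it. For $t\neq0$ these restrict to $(\cX\to B,s)$,
and for $t=0$ to $(s^*T_{\cX/B}\to B,0)$. A morphism between flat $\bA^1$-schemes
of finite type is smooth if it is smooth over each point of $\bA^1$
\cite[17.8.2]{EGA}. Thus $\mathcal{D}\to B\times\bA^1$ is a family of relative
dimension $d$. The two sides of the formula are the restrictions of
$z(\mathcal{D}/(B\times\bA^1),\tilde s)$ to $t=1$ and to $t=0$, so they are equal
by (F1).
\end{proof}

Let $G$ be the Grassmannian of rank $d$ quotients of $\mathbb{C}^{d+m}$, with
universal quotient bundle $Q$. By (F3), there is a homogeneous polynomial $P_m$
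of degree $m$ such that $z(Q)=P_m(Q)$.

\begin{lemm}\label{bundles}
One has $z(E)=P_m(E)$ for every vector bundle $E$ of rank $d$ on a smooth variety
$B$.
\end{lemm}

\begin{proof}
Let $q:U_E\to B$ be the open set of surjective maps in the vector bundle
${\rm Hom}(\cO_B^{d+m},E)$. Its complement has codimension $>m$, so $q^*$ is
injective on $\CH^m(B)$ by (F1) and (F2). The tautological surjection on $U_E$
defines a morphism $f:U_E\to G$ with $f^*Q\cong q^*E$. Therefore
$$q^*z(E)=f^*z(Q)=f^*P_m(Q)=q^*P_m(E),$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi:\cX\to B$ be any family of relative dimension $d$. Its base change by
$\pi$ is the family $p_1:\cX\times_B\cX\to\cX$, whose relative tangent bundle is
$p_2^*T_{\cX/B}$ and whose cycle is $p_2^*\cZ(\cX/B)$. The diagonal $\delta$ is a
section of $p_1$, and $p_2\circ\delta={\rm id}$. Lemmas \ref{deform} and
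\ref{bundles} give
$$\cZ^m(\cX/B)=z\big((\cX\times_B\cX)/\cX,\delta\big)=z(T_{\cX/B})
=P_m(T_{\cX/B}).$$
When $B$ is a point, the Chow groups of $\cX$ vanish in codimension $>d$, and we
sum over $m\leq d$.
\end{proof}

\subsection{Extension to products}

The uniqueness statements rest, as in \cite{voisin}, on the independence of Chern
numbers: for each $e$, the square matrix of the Chern numbers of the
$e$-dimensional products of projective spaces, with rows and columns indexed by
the partitions of $e$, has nonzero determinant \cite[Theorem 16.7]{MS}.

\begin{lemm}\label{indep}
Let $P\neq0$ be a polynomial in $r$ sets of variables, of degree $\leq d_i$ in
the $i$-th set. There are products of projective spaces $X_i$ of dimensions $d_i$
such that $P(p_1^*T_{X_1},\ldots,p_r^*T_{X_r})\neq0$ in $\CH(\prod X_i)$.
\end{lemm}

\begin{proof}
Choose a multidegree $(e_1,\ldots,e_r)$ in which $P$ has a nonzero component.
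Take $X_i=Y_i\times\bP^{d_i-e_i}$, where $Y_i$ is a product of projective spaces
of dimension $e_i$. The Chern classes of $X_i$ restrict to those of $Y_i$ on
$Y_i\times\{{\rm pt}\}$. Only the chosen component of $P$ contributes to the
integral of our class over $\prod(Y_i\times\{{\rm pt}\})$. As the $Y_i$ vary,
these integrals are obtained from the coefficients of that component by applying
the tensor product of $r$ matrices of Chern numbers. So one of them is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
Fix $m$. To families $\cX_i\to B_i$ with sections $s_i$, attach the class
$$(s_1\times\cdots\times s_r)^*\cZ^m(\cX_1/B_1,\ldots,\cX_r/B_r)
\in\CH^m(B_1\times\cdots\times B_r).$$
It commutes with base change in each factor. Denote it by $z(E_1,\ldots,E_r)$
when the families are vector bundles $E_i\to B_i$ with their zero sections. Given
arbitrary families $\cX_i\to B_i$, consider the families
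$\cX_i\times_{B_i}\cX_i\to\cX_i$ with their diagonal sections. Applying the
deformation of Lemma \ref{deform} to one factor at a time, we get from (F1)
$$\cZ^m(\cX_1/B_1,\ldots,\cX_r/B_r)=z(T_{\cX_1/B_1},\ldots,T_{\cX_r/B_r}).$$

Let $Q_i\to G_i$ be the universal rank $d_i$ quotient of $\mathbb{C}^{d_i+m}$. By
(F3), there is a homogeneous polynomial $P_m$ of degree $m$ such that
\begin{equation}\label{eqprod}
z(E_1,\ldots,E_r)=P_m(p_1^*E_1,\ldots,p_r^*E_r)
\end{equation}
holds for $E_i=Q_i$. For arbitrary $E_i\to B_i$, it follows that (\ref{eqprod})
holds after pull-back to $\prod U_{E_i}$. This is an open set in a vector bundle
over $\prod B_i$, with complement of codimension $>m$, so (\ref{eqprod}) holds on
$\prod B_i$.

On $X_1\times\cdots\times X_r$, every monomial of degree $>d_i$ in the $i$-th set
of variables vanishes. Deleting these monomials from
$\sum_{m\leq d_1+\cdots+d_r}P_m$ gives $P$, which is unique by Lemma \ref{indep}.
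\end{proof}

\section{Cycles on powers}\label{secpowers}

All families in this section have relative dimension $d$. A point
$(x_1,\ldots,x_k)$ of $\cX^{k/B}$ has {\it type} $I$ if $x_i=x_j$ exactly when
$i$ and $j$ lie in the same block of the partition $I$. Fix a total order on the
partitions such that $J\leq I$ whenever $J$ refines $I$. The points of type
$\leq I$ form an open set of $\cX^{k/B}$, namely the complement of the diagonals
$\Delta_J$ with $J>I$. Likewise, the points of type $<I$ form an open set.

The argument of Section \ref{secmain} computes a universally defined cycle on the
points of any one type. To pass from one type to the next, we make the top Chern
class of the normal bundle of a diagonal into a non-zero-divisor, in the degrees
that matter. This idea is borrowed from the equivariantly perfect stratifications
of Atiyah and Bott \cite[Sections 1 and 13]{AB}. The use of disjoint unions to
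separate the blocks of a partition is taken from \cite[Section 3.1]{voisin}.

\subsection{A twisted deformation}\label{sectwist}

Fix $n\geq0$ and let $L$ be the total space of $\cO_{\bP^n}(-1)$. For $Y\subset X$
as in Section \ref{secmain}, set
$$D_n(X,Y)={\rm Spec}_{X\times\bP^n}
\Big(\bigoplus_{p\in\mathbb{Z}}\cI^p\boxtimes\cO_{\bP^n}(-p)\Big).$$
This is quasi-projective and functorial in the pair $(X,Y)$. Over an open set
$W\subset\bP^n$ on which $\cO(1)$ is trivialized, it is $D(X,Y)\times W$. Thus
$D_n(X,Y)$ is smooth over $L$. Its fibers outside the zero section of $L$ are
equal to $X$, and its restriction to the zero section is the vector bundle
$N_{Y/X}\boxtimes\cO(1)$ over $Y\times\bP^n$. It contains $D_n(Y,Y)=Y\times L$ as
a closed subvariety, which meets this vector bundle in its zero section.

A {\it pointed family} is a family $\cY\to S$ with $k$ sections
$s=(s_1,\ldots,s_k)$. Its type at $u\in S$ is the type of $s(u)$. Suppose that it
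has constant type $I=\{I_1,\ldots,I_l\}$ along a smooth closed subvariety
$C\subset S$. Then $\Sigma=\bigcup_is_i(C)$ is the disjoint union of $l$ copies
$\Sigma_a$ of $C$, where $\Sigma_a=s_i(C)$ for $i\in I_a$. By functoriality we
obtain a morphism
\begin{equation}\label{eqtilde}
\widetilde{\cY}:=D_n(\cY,\Sigma)\longrightarrow\widetilde S:=D_n(S,C)
\end{equation}
with sections $\tilde s=(\tilde s_1,\ldots,\tilde s_k)$. Over a point of $L$
outside the zero section, this is the original pointed family. Over a point of
the zero section, it is
\begin{equation}\label{eqspecial}
N_{\Sigma_1/\cY}\sqcup\cdots\sqcup N_{\Sigma_l/\cY}\longrightarrow N_{C/S},
\end{equation}
with the sections induced by the $ds_i$. Each $N_{\Sigma_a/\cY}\to N_{C/S}$ is a
surjection of vector bundles on $C$, with kernel $T_{\cY/S}|_{\Sigma_a}$ of rank
$d$. By the fiberwise criterion used in Lemma \ref{deform}, (\ref{eqtilde}) is
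therefore a pointed family.

\begin{lemm}\label{types}
Let $\cX\to B$ be a family, let $S\subset\cX^{k/B}$ be the open set of points of
type $\leq I$, and let $C=S\cap\Delta_I$ be the set of points of type $I$. Let
$\cY=\cX\times_BS$, with the sections $s_i=(p_i,{\rm id})$. Then the pointed
family (\ref{eqtilde}) has type $I$ along $C\times L$ and type $<I$ everywhere
else.
\end{lemm}

\begin{proof}
Only (\ref{eqspecial}) has to be examined. Sections with indices in different
blocks land in different $N_{\Sigma_a/\cY}$, so the type refines $I$. Represent a
point of $N_{C/S}$ by a tangent vector $v=(v_1,\ldots,v_k)$ to $S$ at a point of
$C$. For $i,j\in I_a$, the vector $ds_i(v)-ds_j(v)=(v_i-v_j,0)$ lies in
$T_{\cY/S}$, which injects into $N_{\Sigma_a/\cY}$. Hence the type is $I$ exactly
when $v_i=v_j$ for all $i,j$ in a common block. This means that $v$ is tangent to
$C$, that is, zero in $N_{C/S}$.
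\end{proof}

\subsection{Proof of Theorem \ref{powers}}

For a polynomial $P$ in $l=l(I)$ sets of variables, put
$$\cZ_{I,P}(\cX/B)=\Delta_{I*}P(p_1^*T_{\cX/B},\ldots,p_l^*T_{\cX/B}).$$
This is a universally defined cycle on $k$-th powers. Indeed, $\Delta_I$ is a
closed embedding of smooth $B$-schemes, so it is transverse to every base change,
and $\Delta_{I*}$ commutes with transverse pull-back
\cite[Theorem 6.2 and Proposition 6.6]{fulton}. The theorem will follow by
induction from the next statement.

\begin{prop}\label{step}
Let $\cZ$ be a universally defined cycle of codimension $m$ on $k$-th powers
which, for every family, vanishes on the open set of points of type $<I$. There
is a polynomial $P$ such that $\cZ-\cZ_{I,P}$ has codimension $m$ and, for every
family, vanishes on the open set of points of type $\leq I$.
\end{prop}

\begin{proof}
{\it Step 1: choice of $P$.} Let $Q\to G$ be as in Section \ref{secmain}, and let
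$Q_a$ be the pull-back of $Q$ to $G^l$ from the $a$-th factor. Consider the
family $\cV=Q_1\sqcup\cdots\sqcup Q_l\to G^l$, and the connected component $M$ of
$\cV^{k/G^l}$ on which $x_i\in Q_a$ for $i\in I_a$. All points of $M$ have a type
refining $I$, and those of type $I$ form $\Delta_I(Q_1\oplus\cdots\oplus Q_l)$.
By the hypothesis and (F2), $\cZ(\cV/G^l)|_M$ is pushed forward from
$Q_1\oplus\cdots\oplus Q_l$. By (F1) and (F3), every class on this space is a
polynomial in the Chern classes of the pull-backs of the $Q_a$, which are the
bundles $p_a^*T_{\cV/G^l}$. So $\cZ$ agrees on $M$ with $\cZ_{I,P}$, for some
homogeneous $P$ of degree $m-e$, where $e=d(k-l)$.

Since $\cZ_{I,P}$ vanishes on the points of type $<I$, we may replace $\cZ$ by
$\cZ-\cZ_{I,P}$ and assume in addition that $\cZ(\cV/G^l)|_M=0$. For a pointed
family, set $z(\cY/S,s)=s^*\cZ(\cY/S)\in\CH^m(S)$. This class commutes with base
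change.

\smallskip
{\it Step 2: $z$ vanishes on pointed families of constant type $I$.} Apply
(\ref{eqtilde}) with $C=S$ and $n=0$, so that $\widetilde S=S\times\bA^1$. By
(F1) and (\ref{eqspecial}), we may assume that $\cY$ is a disjoint union of
vector bundles $E_1,\ldots,E_l$ over $S$, and that $s_i$ is the zero section of
$E_a$ for $i\in I_a$. As in Lemma \ref{bundles}, pull-back to
$U=U_{E_1}\times_S\cdots\times_SU_{E_l}$ is injective on $\CH^m(S)$. Over $U$,
our pointed family is a base change of $\cV\to G^l$ with the corresponding zero
sections. These sections map $G^l$ into $M$, so $z=0$.

\smallskip
{\it Step 3: conclusion.} Let $\cX\to B$ be any family. Take $S$, $C$ and $\cY$
as in Lemma \ref{types}, so that $C$ has codimension $e$ in $S$ and
$z(\cY/S,s)=\cZ(\cX/B)|_S$. Form (\ref{eqtilde}) with $n=m$, and let
$\tilde z=z(\widetilde{\cY}/\widetilde S,\tilde s)$. Let
$\iota:C\times L\to\widetilde S$ be the inclusion. By Lemma \ref{types}, the
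hypothesis and (F2), we have $\tilde z=\iota_*\alpha$ with
$\alpha\in\CH^{m-e}(C\times L)$. By Step 2, $\iota^*\tilde z=0$. Restriction to
the zero section of $L$ identifies $\CH(C\times L)$ with
$$\CH(C\times\bP^m)=\CH(C)[h]/(h^{m+1}),\qquad h=c_1(\cO(1)),$$
and takes the normal bundle of $\iota$ to $N_{C/S}\boxtimes\cO(1)$. The
self-intersection formula \cite[Corollary 6.3]{fulton} now reads
$$0=\iota^*\iota_*\alpha
=\alpha\cdot\big(h^e+c_1(N_{C/S})h^{e-1}+\cdots+c_e(N_{C/S})\big).$$
This equation has degree $m$, so it holds in the polynomial ring $\CH(C)[h]$,
where a monic polynomial is not a zero divisor. Hence $\alpha=0$ and
$\tilde z=0$. Restricting to the fiber over a point of $L$ outside the zero
section, we get $\cZ(\cX/B)|_S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
Apply Proposition \ref{step} to $\cZ^m$ and then to the successive differences,
taking the partitions in increasing order. The hypothesis is empty for the first
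partition, and the conclusion for the last one concerns all of $\cX^{k/B}$. Thus
$\cZ^m=\sum_I\cZ_{I,P_{I,m}}$ on all families, for some polynomials $P_{I,m}$.
When the base is a point, we sum over $m\leq kd$ and delete the monomials of
degree $>d$ in some set of variables. This gives the $P_I$.

For uniqueness we follow the argument of \cite[Section 3.3]{voisin}. Suppose that
polynomials $P_J$ satisfying the degree bounds, not all zero, give
$\sum_J\cZ_{J,P_J}(X)=0$ for all $X$. Let $I=\{I_1,\ldots,I_l\}$ be the smallest
partition with $P_I\neq0$. Take $X=X_1\sqcup\cdots\sqcup X_l$, with the $X_a$
given by Lemma \ref{indep} for $P_I$. The component $\prod X_a^{I_a}$ of $X^k$
meets $\Delta_J$ only if $J$ refines $I$. On this component the relation
therefore becomes
$$\Delta_{I*}P_I(p_1^*T_{X_1},\ldots,p_l^*T_{X_l})=0.$$
The map $\Delta_I:\prod X_a\to\prod X_a^{I_a}$ has a proper left inverse, so
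$\Delta_{I*}$ is injective. This contradicts the choice of the $X_a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah, R. Bott. The Yang--Mills equations over Riemann
surfaces. Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem{connes} A. Connes. {\it Noncommutative geometry}. Academic Press (1994).

\bibitem{EG} D. Edidin, W. Graham. Equivariant intersection theory. Invent. Math.
131 (1998), 595--634.

\bibitem{fulton} W. Fulton. {\it Intersection theory}, second edition. Springer
(1998).

\bibitem{EGA} A. Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique IV,
quatri\`eme partie. Publ. Math. IH\'ES 32 (1967).

\bibitem{harer} J. Harer. The second homology group of the mapping class group of
an orientable surface. Invent. Math. 72 (1983), 221--239.

\bibitem{mestrano} N. Mestrano. Conjecture de Franchetta forte. Invent. Math. 87
(1987), 365--376.

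\bibitem{MS} J. Milnor, J. Stasheff. {\it Characteristic classes}. Annals of
Mathematics Studies 76, Princeton University Press (1974).

\bibitem{totaro} B. Totaro. The Chow ring of a classifying space. In {\it
Algebraic $K$-theory (Seattle, 1997)}, Proc. Sympos. Pure Math. 67, Amer. Math.
Soc. (1999), 249--281.

\bibitem{voisindiagonal} C. Voisin. Some new results on modified diagonals. Geom.
Topol. 19 (2015), 3307--3343.

\bibitem{voisin} C. Voisin. Universally defined cycles I. arXiv:2408.06893
(2024).

\end{thebibliography}
\end{document}
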